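\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in,bottom=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\title{A pathwise proof of the mean-field limit\\ for spatial models in ecology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patterson, Levin, Staver and Touboul showed that a general class of spatial
finite-state particle systems converges to a McKean--Vlasov jump process whose
law solves a system of nonlocal Kolmogorov equations. We prove their theorem,
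under the same hypotheses, by a counting argument. A site can part from its
mean-field copy only if one of its Poisson marks lies close to a deterministic
threshold. The distances from marks to thresholds do not involve the interacting
system and are independent from site to site, so the Glivenko--Cantelli theorem
bounds the number of sites that part. No stochastic calculus, Gronwall inequality
or iteration on a space of processes is needed. The conclusion is also stronger:
almost surely, each site follows exactly the trajectory of its limit, on a given
time interval, in all sufficiently large systems. The same count gives the rate
$N^{-1/2}$.
\end{abstract}

\section{Introduction}\label{sec.intro}

Ecologists describe vegetation at two scales. Individual plants establish, mature
and burn at random, while the cover of a landscape is usually modeled by
deterministic equations, such as the savanna--forest model of Staver and
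Levin~\cite{SL}. Patterson, Levin, Staver and Touboul~\cite{PLST} connected the two
descriptions for a large class of models with nonlocal interactions. They showed
that, as the number $N$ of sites grows, the sites become independent and their laws
obey integro-differential equations, the \emph{generalized Kolmogorov equations}
(GKEs). Our purpose is to give a simpler proof of this result.

Mean-field limits of jump processes have a long history, which includes the work
of McKean~\cite{McKean}, Kurtz~\cite{Kurtz} and Graham~\cite{Graham}. The most
direct method, popularized by Sznitman~\cite{Sznitman}, couples each particle to an
independent copy of the limit and derives a Gronwall inequality for their expected
distance. This is the method of~\cite{PLST}, and it also applies to spatial Hawkes
processes~\cite{CDLO}. Its most economical spatial form that we know, and the work
closest to ours, is due to Barbour, McVinish and Pollett~\cite{BMP}. For two-state
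metapopulations, they count the patches that have ever disagreed with their
independent copies and bound the moments of this count recursively. Keliger,
Horv\'ath and Tak\'acs~\cite{KHT} treat finitely many states and continuous kernels
by discretizing space. Armbruster~\cite{Armbruster} gives an elementary approach to
mean-field limits described by ordinary differential equations.

We keep the classical coupling, and we take from~\cite{BMP} the count of
disagreeing sites and the use of Hoeffding's inequality for the sampling error. The
simplification lies in how the count is controlled. We bound it, for each
realization, by the empirical distribution function of independent random
variables that are defined without reference to the finite system. Probability
estimates are then needed only for independent sites, and the rest is a
deterministic inequality. We have not found this argument in the literature, but it
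has antecedents. Sellke~\cite{Sellke} reduces the final size of an epidemic to
independent individual thresholds. For diffusions, Tanaka's pathwise
method~\cite{Tanaka,CDFM} reduces the mean-field limit to a law of large numbers for
the driving noise, and Holding~\cite{Holding} uses a Glivenko--Cantelli theorem over
classes of drifts.

Section~\ref{sec.model} describes the model and states the theorem.
Section~\ref{sec.proofs} contains the proofs, with the main argument in
Section~\ref{sec.conv}. The rate of convergence, which the theorem does not require,
is derived in Section~\ref{sec.rate}.

\section{Stochastic Models of Spatially Interacting Sites}\label{sec.model}

\subsection{The microscopic model}

Let $q$ be a probability measure on a Borel set $\Gamma\subset\R^2$. The locations
$\mathbf r=(r_1,r_2,\dots)$ of the sites are i.i.d.\ with law $q$. Each site takes
values in a set $S^K$ of $K\ge2$ states, and
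$\cT=\{(x,y)\in S^K\times S^K:x\ne y\}$ is the set of transitions. In the system of
size $N$, the state of site $i\le N$ is the c\`adl\`ag process $X^{i,N}$. If this site
is in state $x$, it makes the transition $\ell=(x,y)$ at rate
\begin{equation}\label{eq.rates}
R^{i,N}_\ell(t)=\Phi_\ell\Bigg(\frac1N\sum_{j=1}^N W_\ell(r_i,r_j)\,
\ind{X^{j,N}(t^-)=\psi(\ell)}\Bigg).
\end{equation}
Here $\psi(\ell)\in S^K\cup\{\emptyset\}$ is the species that drives the transition.
No site is ever in state $\emptyset$, so $\psi(\ell)=\emptyset$ gives a constant
rate. The hypotheses are those of~\cite{PLST}.
\begin{description}
\item[$H_{IC}$.] Given $\mathbf r$, the initial states $\xi_1,\xi_2,\dots$ are
independent and $\xi_i$ has law $\mu_0(r_i,\cdot)$, where $\mu_0$ is a Markov kernel
from $\Gamma$ to $S^K$.
\item[H1.] Each $\Phi_\ell:\R_+\to\R_+$ is Lipschitz continuous.
\item[H2.] Each $W_\ell:\Gamma\times\Gamma\to\R_+$ is bounded and Borel measurable.
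\end{description}

\subsection{The General Convergence Result}

The limit is a family of jump processes $\bar X(\cdot,r)$, $r\in\Gamma$, with initial
laws $\mu_0(r,\cdot)$ and with rates that depend on their own laws:
\begin{equation}\label{eq.MV}
\bar R_\ell(t,r)=\Phi_\ell\big(H_\ell(t,r)\big),\qquad
H_\ell(t,r)=\int_\Gamma W_\ell(r,r')\,\PP\big[\bar X(t^-,r')=\psi(\ell)\big]\,dq(r').
\end{equation}
Strong solutions are defined in Definition~\ref{def.strong}.

\begin{theorem}[{cf.\ \cite[Theorem 1]{PLST}}]\label{thm.main}
Assume $H_{IC}$, H1 and H2, and fix $\tau>0$.

\textbf{I. Convergence.} The McKean--Vlasov problem \eqref{eq.MV} has a unique strong
solution $\bar X$ on $[0,\tau]$. For almost every configuration $\mathbf r$ and every
$i$, the process $X^{i,N}$ on $[0,\tau]$ converges in law to $\bar X(\cdot,r_i)$ as
$N\to\infty$. More precisely, all the finite systems can be constructed together
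with processes $\bar X^1,\bar X^2,\dots$ which, given $\mathbf r$, are independent
and distributed as $\bar X(\cdot,r_1),\bar X(\cdot,r_2),\dots$, in such a way that
almost surely, for every $i$,
\begin{equation}\label{eq.exact}
X^{i,N}=\bar X^i\ \text{ on }[0,\tau]\quad\text{for all sufficiently large }N.
\end{equation}

\textbf{II. Characterization of the limit.} The probabilities
$P_x(t,r)=\PP[\bar X(t,r)=x]$, with $P_\emptyset=0$, satisfy the GKEs
\begin{multline}\label{eq.GKE}
\partial_tP_x(t,r)=\sum_{y\ne x}\Phi_{y,x}\Big(\int_\Gamma W_{y,x}(r,r')
P_{\psi(y,x)}(t,r')\,dq(r')\Big)P_y(t,r)\\
-\sum_{y\ne x}\Phi_{x,y}\Big(\int_\Gamma W_{x,y}(r,r')
P_{\psi(x,y)}(t,r')\,dq(r')\Big)P_x(t,r).
\end{multline}
They form the only Borel family of probability vectors that solves \eqref{eq.GKE}
with initial value $\mu_0$.

\textbf{III. Propagation of Chaos.} For almost every $\mathbf r$, all distinct
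$i_1,\dots,i_p$, all states $x_1,\dots,x_p$ and all $t\in[0,\tau]$,
\[
\lim_{N\to\infty}\PP\big[X^{i_1,N}(t)=x_1,\dots,X^{i_p,N}(t)=x_p\,\big|\,\mathbf r\big]
=\prod_{n=1}^pP_{x_n}(t,r_{i_n}).
\]
The limits in I and III also hold after averaging over $\mathbf r$.
\end{theorem}

It may help to compare what the two methods require. The moment method takes
expectations in the interacting system. For this it needs the compensation formula
for Poisson integrals with predictable integrands (or conditioning on the past of
the system), followed by Gronwall's lemma. In~\cite{PLST} the outcome is a bound of
order $N^{-1/2}$ on a mean distance, averaged over $\mathbf r$. This bound is not
summable, so a further argument is needed to reach convergence almost surely or for
almost every configuration. The proof below uses a single estimate on Poisson
processes: the probability of a point in a region is at most the area of the
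region. It gives \eqref{eq.exact} directly, and every form of convergence in the
theorem follows from \eqref{eq.exact} by dominated convergence.

\begin{example}[Grass--forest model]
Take $S^K=\{G,F\}$. Forest colonizes grass through a seed dispersal kernel $J$, so
$\Phi_{G,F}(u)=u$, $W_{G,F}=J$ and $\psi(G,F)=F$. Forest is killed by fire carried by
grass, so $\Phi_{F,G}=\phi$, $W_{F,G}=W$ and $\psi(F,G)=G$. Then \eqref{eq.GKE} reads
\[
\partial_tP_F(r)=P_G(r)\int_\Gamma J(r,r')P_F(r')\,dq(r')
-P_F(r)\,\phi\Big(\int_\Gamma W(r,r')P_G(r')\,dq(r')\Big).
\]
The four-species Staver--Levin model is covered in the same way~\cite{PLST}.
\end{example}

\section{Proofs of Main Results}\label{sec.proofs}

\subsection{Mathematical Preliminaries}

Let $\kappa=|\cT|$. Choose positive constants $w$, $L$ and $\Lambda$ such that, for
every $\ell$, we have $W_\ell\le w$, the function $\Phi_\ell$ is $L$-Lipschitz, and
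$\Phi_\ell\le\Lambda$ on $[0,w]$. Put $C=Lw$.

Let $\Pi$ be a Poisson point process on $(0,\tau]\times\cT\times(0,\Lambda]$ whose
intensity is the product of Lebesgue, counting and Lebesgue measure. We call its
points $(t,\ell,z)$ \emph{proposals}. Their number is finite, with mean
$\kappa\Lambda\tau$.

\begin{lemma}\label{lem.area}
If $f\le g$ are Borel functions on $(s,t]\times\cT$, then the probability that $\Pi$
has a proposal $(u,\ell,z)$ with $s<u\le t$ and $f_\ell(u)\le z\le g_\ell(u)$ is at
most $\sum_\ell\int_s^t(g_\ell-f_\ell)\,du$.
\end{lemma}
\begin{proof}
The expected number of such proposals is at most this area.
\end{proof}

We use two classical facts about i.i.d.\ variables $V_1,V_2,\dots$.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. If $V_j\in[0,w]$ and $n\le N$,
then for $\varepsilon>0$,
\[
\PP\Big[\Big|\sum_{j\le n}(V_j-\EE V_j)\Big|>Nw\varepsilon\Big]\le2e^{-2N\varepsilon^2}.
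\]
\item \emph{The Glivenko--Cantelli theorem.} If $V_j\in[0,\infty]$, then almost surely
\[
D_N:=\sup_{u\ge0}\Big|\frac1N\sum_{j\le N}\ind{V_j\le u}-\PP[V_1\le u]\Big|\longrightarrow0.
\]
\end{itemize}

\subsection{Pathwise formulation of the Markov process}

Every process below is built from an initial state and a set of proposals by the
usual thinning rule.
\begin{quote}
\textbf{Rule.} At a proposal $(t,\ell,z)$ with $\ell=(x,y)$, a site in state $x$ moves
to $y$ if $z$ is at most its rate for $\ell$ at time $t$. Otherwise, and between
proposals, it does not move.
\end{quote}
Give each site $i$ its own copy $\Pi_i$ of $\Pi$, independent of everything else. The
triples $\zeta_i=(r_i,\xi_i,\Pi_i)$ are then i.i.d., and almost surely no two
proposals are simultaneous. Applying the Rule with the rates \eqref{eq.rates} to the
proposals of $\Pi_1,\dots,\Pi_N$ in chronological order defines $(X^{i,N})_{i\le N}$.
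Proposals of each type reach each site at rate $\Lambda$ with $z$ uniform on
$(0,\Lambda]$, so given $\mathbf r$ this is the Markov chain with rates
\eqref{eq.rates}. The same $\zeta_i$ serve for all $N$.

\subsection{The McKean--Vlasov process: existence and uniqueness}\label{sec.exist}

Let $(\xi(r))_{r\in\Gamma}$ be a jointly measurable initial condition, independent of
$\Pi$, such that $\xi(r)$ has law $\mu_0(r,\cdot)$.

\begin{definition}\label{def.strong}
A \emph{strong solution} of \eqref{eq.MV} is a jointly measurable process
$\bar X(t,r)$, c\`adl\`ag in $t$ and adapted to $(\xi,\Pi)$, such that for $q$-almost
every $r$, almost surely, $\bar X(\cdot,r)$ starts at $\xi(r)$ and follows the Rule with
proposals $\Pi$ and rates \eqref{eq.MV}. \emph{Uniqueness} means that the
trajectories of any two solutions agree $\PP\otimes q$-almost everywhere.
\end{definition}

This is the notion used in~\cite{PLST}. Indeed, if states are identified with
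vectors, the Rule is their Poisson-driven equation written as a finite sum:
\[
\bar X(t,r)=\xi(r)+\sum_{(s,(x,y),z)\in\Pi,\ s\le t}(y-x)\,
\ind{\bar X(s^-,r)=x,\ z\le\bar R_{x,y}(s,r)}.
\]

\begin{proof}[Proof of existence and uniqueness]
We look for the rates, which are deterministic, as a fixed point. Let $\cA$ be the
set of Borel functions $a:[0,\tau]\times\Gamma\times\cT\to[0,\Lambda]$. It is complete
for the weighted metric (as in Bielecki~\cite{Bielecki})
\[
d(a,b)=\sup_{t,r,\ell}e^{-2\kappa Ct}\,|a_\ell(t,r)-b_\ell(t,r)|.
\]
For $a\in\cA$, let $Y^a(\cdot,r)$ start at $\xi(r)$ and follow the Rule with proposals
$\Pi$ and rates $a(\cdot,r)$. It is determined by finitely many Borel comparisons, so
it is jointly measurable and adapted. Define $\Psi a\in\cA$ by
\[
(\Psi a)_\ell(t,r)=\Phi_\ell\Big(\int_\Gamma W_\ell(r,r')\,
\PP[Y^a(t^-,r')=\psi(\ell)]\,dq(r')\Big),
\]
with $Y^a(0^-,r')=\xi(r')$. The paths $Y^a(\cdot,r')$ and $Y^b(\cdot,r')$ agree until
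some proposal falls between the graphs of $a(\cdot,r')$ and $b(\cdot,r')$. By
Lemma~\ref{lem.area},
\[
|(\Psi a)_\ell(t,r)-(\Psi b)_\ell(t,r)|
\le C\kappa\int_0^te^{2\kappa Cs}\,d(a,b)\,ds\le\tfrac12e^{2\kappa Ct}\,d(a,b).
\]
Thus $\Psi$ is a contraction. It has a unique fixed point $\bar R$, and
$\bar X=Y^{\bar R}$ is a strong solution. If $b$ denotes the rates of any strong
solution, that solution equals $Y^b$ up to a $\PP\otimes q$-null set. Hence
$b=\Psi b$, and so $b=\bar R$.
\end{proof}

From now on $\bar X=Y^{\bar R}$, which is defined for every $r\in\Gamma$.

\subsection{Convergence towards the McKean--Vlasov process}\label{sec.conv}

\begin{proof}[Proof of Theorem~\ref{thm.main} I]
Let $\bar X^i$ start at $\xi_i$ and follow the Rule with proposals $\Pi_i$ and rates
$\bar R(\cdot,r_i)$. It is a function of $\zeta_i$ alone. Given $\mathbf r$, the $\bar X^i$
are therefore independent and distributed as $\bar X(\cdot,r_i)$. Say that site $i$
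\emph{splits} at the first time when $X^{i,N}\ne\bar X^i$. Let $\delta_N(t)$ be the
fraction of the $N$ sites that have split by time $t$, so that $\delta_N(0)=0$.

\medskip\noindent\emph{Step 1: A split requires a proposal near the threshold.}
Define the sampling error
\[
\eta^{i,N}_\ell(t)=\frac CN+\frac LN\Bigg|\sum_{j\le N,\ j\ne i}
\Big(W_\ell(r_i,r_j)\ind{\bar X^j(t^-)=\psi(\ell)}-H_\ell(t,r_i)\Big)\Bigg|.
\]
Replacing each $X^{j,N}$ by $\bar X^j$ in \eqref{eq.rates} changes the rate by at most
$C\delta_N(t)$, and the term $j=i$ accounts for the $C/N$ above. Hence
$|R^{i,N}_\ell(t)-\bar R_\ell(t,r_i)|\le\eta^{i,N}_\ell(t)+C\delta_N(t)$. When site $i$
splits, it does so at a proposal $(t,\ell,z)\in\Pi_i$ that moves exactly one of the
two copies, so $z$ lies between the two rates. At that proposal,
\begin{equation}\label{eq.split}
|z-\bar R_\ell(t,r_i)|\le\eta^{i,N}_\ell(t)+C\delta_N(t).
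\end{equation}

\medskip\noindent\emph{Step 2: The sampling errors vanish.}
Let $\eta_N$ be the maximum of $\eta^{i,N}_\ell(t)$ over all $i\le N$ and all
$(t,\ell,z)\in\Pi_i$, or $0$ if there are no proposals. Conditioning on $\zeta_i$ fixes
$r_i$ and the proposals of site $i$. The summands in $\eta^{i,N}_\ell(t)$ are then
i.i.d., and they are centered by \eqref{eq.MV}. Hoeffding's inequality and a union
bound over the proposals give
\[
\PP[\eta_N>C\varepsilon+C/N]\le N\kappa\Lambda\tau\cdot2e^{-2N\varepsilon^2}.
\]
By the Borel--Cantelli lemma, $\eta_N\to0$ almost surely.

\medskip\noindent\emph{Step 3: Few sites have a proposal near the threshold.}
Let $m=\lceil8\kappa C\tau\rceil$ and $t_k=k\tau/m$. For $1\le k\le m$, define the
\emph{gap}
\[
\gamma^i_k=\min\big\{|z-\bar R_\ell(t,r_i)|:\ (t,\ell,z)\in\Pi_i,\ t_{k-1}<t\le t_k\big\},
\]
with $\min\emptyset=\infty$. For each $k$, the gaps $\gamma^1_k,\gamma^2_k,\dots$ are
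i.i.d.\ and do not depend on $N$. By Lemma~\ref{lem.area}, applied given $r_i$,
\[
\PP[\gamma^i_k\le u]\le2u\kappa\tau/m\le u/(4C),\qquad u\ge0.
\]
In particular, all gaps are almost surely positive. Let $Z_N$ be the sum of the $m$
Glivenko--Cantelli statistics $D_N$ of these sequences. Then $Z_N\to0$ almost surely,
and
\begin{equation}\label{eq.GC}
\frac1N\#\{i\le N:\gamma^i_k\le u\}\le\frac{u}{4C}+Z_N
\qquad\text{for all }u\ge0\text{ and all }k.
\end{equation}

\medskip\noindent\emph{Step 4: Counting.}
By \eqref{eq.split}, a site $i$ that splits during $(t_{k-1},t_k]$ satisfies
\begin{equation}\label{eq.gap}
\gamma^i_k\le\eta_N+C\delta_N(t_k).
\end{equation}
Since \eqref{eq.GC} holds for all $u$ at once, we may take for $u$ the random
right-hand side of \eqref{eq.gap}. This gives
\[
\delta_N(t_k)-\delta_N(t_{k-1})\le\frac14\,\delta_N(t_k)+\frac{\eta_N}{4C}+Z_N.
\]
Move $\frac14\delta_N(t_k)$ to the left. Induction on $k=1,\dots,m$ shows that
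$\delta_N(\tau)\to0$ almost surely. The right-hand side of \eqref{eq.gap} therefore
tends to $0$, while for fixed $i$ the number $\min_k\gamma^i_k$ is positive and does
not depend on $N$. So site $i$ does not split once $N$ is large. This is
\eqref{eq.exact}.

By dominated convergence, for almost every $\mathbf r$ and every $i$,
\begin{equation}\label{eq.TV}
\PP[X^{i,N}\ne\bar X^i\text{ somewhere on }[0,\tau]\mid\mathbf r]\longrightarrow0,
\end{equation}
and the same holds without conditioning. Hence the law of the trajectory converges,
and does so in total variation.
\end{proof}

\subsection{Generalized Kolmogorov equations}

\begin{proof}[Proof of Theorem~\ref{thm.main} II]
Fix $a\in\cA$ and $r\in\Gamma$, and write $Y=Y^a(\cdot,r)$ and $p_x(t)=\PP[Y(t)=x]$. For
$s<t$, let $n$ be the number of proposals in $(s,t]$, and let $n_\ell$ count those of
the form $(u,\ell,z)$ with $z\le a_\ell(u,r)$. If $n\le1$, then
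\[
\ind{Y(t)=x}-\ind{Y(s)=x}=\sum_{y\ne x}\big(\ind{Y(s)=y}\,n_{y,x}-\ind{Y(s)=x}\,n_{x,y}\big).
\]
In general the two sides differ by at most $(1+n)\ind{n\ge2}$, whose mean is
$O((t-s)^2)$. The counts are independent of $Y(s)$, so
\[
p_x(t)-p_x(s)=\sum_{y\ne x}\int_s^t\big(p_y(s)\,a_{y,x}(u,r)-p_x(s)\,a_{x,y}(u,r)\big)\,du
+O((t-s)^2).
\]
Thus $p$ is continuous. If $a(\cdot,r)$ is also continuous, dividing by $t-s$ gives
\begin{equation}\label{eq.linear}
p_x'(t)=\sum_{y\ne x}\big(p_y(t)\,a_{y,x}(t,r)-p_x(t)\,a_{x,y}(t,r)\big).
\end{equation}
Take $a=\bar R$. Each $P_x(\cdot,r')$ is continuous, so $t^-$ may be replaced by $t$ in
\eqref{eq.MV}, and $\bar R(\cdot,r)$ is continuous by dominated convergence. Then
\eqref{eq.linear} is \eqref{eq.GKE}.

Conversely, let $Q$ be a Borel family of probability vectors solving \eqref{eq.GKE}
from $\mu_0$. Let $b\in\cA$ be the rates in \eqref{eq.GKE} computed from $Q$, which are
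continuous in $t$. Both $Q(\cdot,r)$ and the law of $Y^b(\cdot,r)$ solve the linear
equation \eqref{eq.linear} with $a=b$ and the same initial value, so they coincide.
Hence $\Psi b=b$, so $b=\bar R$ and $Q=P$.
\end{proof}

\subsection{Propagation of chaos}

\begin{proof}[Proof of Theorem~\ref{thm.main} III]
By \eqref{eq.TV}, the conditional probability that at least one of the sites
$i_1,\dots,i_p$ splits tends to $0$ for almost every $\mathbf r$. When none of them
splits, $(X^{i_1,N},\dots,X^{i_p,N})$ equals $(\bar X^{i_1},\dots,\bar X^{i_p})$ on
$[0,\tau]$. Given $\mathbf r$, the latter processes are independent and distributed as
$\bar X(\cdot,r_{i_1}),\dots,\bar X(\cdot,r_{i_p})$. This proves III, and dominated
convergence gives the averaged version.
\end{proof}

\subsection{Rate of convergence}\label{sec.rate}

The proof in~\cite{PLST} also bounds the mean of the supremum distance between
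$X^{i,N}$ and $\bar X^i$ by a multiple of $N^{-1/2}$. Distinct states are at distance
one there, so this mean is the probability that site $i$ splits. We recover the
bound from the same count, using the Dvoretzky--Kiefer--Wolfowitz inequality
$\PP[D_N>\varepsilon]\le2e^{-2N\varepsilon^2}$, $\varepsilon>0$~\cite{Massart}, in place
of the Glivenko--Cantelli theorem.

\begin{proposition}
With $m=\lceil8\kappa C\tau\rceil$, for all $i\le N$,
\[
\PP[X^{i,N}\ne\bar X^i\text{ somewhere on }[0,\tau]]\le\frac{3m\,2^{m+1}}{\sqrt N}.
\]
\end{proposition}

\begin{proof}
Let $A_N$ be the fraction of the sites $i\le N$ that have a proposal $(t,\ell,z)$ with
$|z-\bar R_\ell(t,r_i)|\le2\eta^{i,N}_\ell(t)$. By \eqref{eq.split}, any other site that
splits during $(t_{k-1},t_k]$ has $\gamma^i_k\le2C\delta_N(t_k)$. So \eqref{eq.GC} gives
\[
\delta_N(t_k)-\delta_N(t_{k-1})\le A_N+\tfrac12\delta_N(t_k)+Z_N,
\qquad\text{and hence}\qquad\delta_N(\tau)\le2^{m+1}(A_N+Z_N).
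\]
A variable with values in $[0,w]$ has variance at most $w^2/4$, so
$\EE\,\eta^{i,N}_\ell(t)\le\frac32CN^{-1/2}$. Since $\eta^{i,N}$ depends only on $r_i$ and
the other sites, we can condition on these and apply Lemma~\ref{lem.area} to $\Pi_i$:
\[
\EE A_N\le4\kappa\tau\cdot\tfrac32CN^{-1/2}\le mN^{-1/2}.
\]
Also $\EE Z_N\le m\int_0^\infty2e^{-2N\varepsilon^2}d\varepsilon\le2mN^{-1/2}$. By symmetry
among the sites, the probability that site $i$ splits is $\EE\,\delta_N(\tau)$, and the
bound follows.
\end{proof}

\end{document}
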